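\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\begin{document}

\title[BV Algebras and Fractional Calabi--Yau Structures]
{BV Algebras on Hochschild Cohomology Induced by Fractional Calabi--Yau Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a BV-structure on the Hochschild cohomology of a finite dimensional algebra $A$ whenever the $n$-th derived tensor power of $A^*$ is isomorphic to $A$, up to a shift and a semisimple automorphism, for some $n$ that is invertible in the ground field. For $n=1$ this recovers the existence theorems of Tradler, Lambre--Zhou--Zimmermann and Volkov. For $A_\infty$-algebras we obtain a generator of the bracket whose square is the bracket with a class of degree $-1$. Explicit examples show that neither semisimplicity nor the invertibility of $n$ can be omitted, and that a symmetric, non-degenerate $\infty$-inner product alone does not guarantee a BV-structure.
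\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a unital algebra over a field $k$. By a theorem of M. Gerstenhaber \cite{G}, the Hochschild cohomology $H^\bullet(A,A)$ carries a graded commutative cup product and a compatible Lie bracket of degree $-1$. An operator $\nabla$ of degree $-1$ is called a \emph{generator} of the bracket if
\begin{equation}\label{generator}
[a,b]=(-1)^{|a|}\big(\nabla(ab)-\nabla(a)\,b-(-1)^{|a|}a\,\nabla(b)\big),
\end{equation}
and a Batalin--Vilkovisky (BV) structure is a generator with $\nabla^2=0$. We use cohomological degrees and the sign conventions of \cite{M}.

T. Tradler \cite[Theorem 1]{T} found a BV-structure for finite dimensional symmetric algebras, that is, when $A$ is isomorphic as a bimodule to its linear dual $A^*$. Lambre, Zhou and Zimmermann \cite{LZZ}, and independently Volkov \cite{V}, extended this to Frobenius algebras with semisimple Nakayama automorphism. There are parallel results for smooth Calabi--Yau algebras and their twisted versions \cite{Gi,KK}, and chain level refinements for cyclic and Calabi--Yau structures \cite{W,BR}.

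We show that no inner product on $A$ is needed: it suffices to trivialize a tensor power of $A^*$. Write $(A^*)^{\otimes n}$ for the $n$-th derived tensor power over $A$, and $A_\sigma$ for the bimodule $A$ with its right action twisted by an automorphism $\sigma$. We call $\sigma$ \emph{semisimple} if it is annihilated by a separable polynomial. The following is proved in section \ref{assoc}.

\begin{thm}\label{strict-thm}
Let $A$ be a finite dimensional, unital, associative $k$-algebra. Assume that there is an isomorphism
\begin{equation}\label{fCY}
\varphi:(A^*)^{\otimes n}\longrightarrow A_\sigma[m]
\end{equation}
in the derived category of $A$-bimodules, where $n\geq 1$ is non-zero in $k$, $m\in\mathbb Z$, and $\sigma$ is a semisimple automorphism. Then the Gerstenhaber algebra $H^\bullet(A,A)$ has a BV-structure.
\end{thm}

The case $n=1$, $m=0$ is the existence statement of \cite{LZZ,V}, and for $\sigma=\id$ that of \cite[Theorem 1]{T}. Algebras satisfying \eqref{fCY} with $\sigma=\id$ and some $n\geq1$ are called fractionally Calabi--Yau. They need not be self-injective; see \cite{CDIM} for many examples of finite global dimension. In characteristic zero, theorem \ref{strict-thm} applies to all of them.

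In the homotopy associative case, Hochschild cohomology may be non-zero in negative degrees, and a curvature term appears.

\begin{thm}\label{infty-thm}
Let $A$ be a unital $A_\infty$-algebra whose cohomology is finite dimensional in each degree. Assume that $(A^*)^{\otimes n}\cong A[m]$ in the derived category of $A_\infty$-bimodules, where $n\geq1$ is non-zero in $k$. Then the bracket on $H^\bullet(A,A)$ has a generator $\nabla$ with
$$\nabla^2=[\theta,-]\qquad\text{for some }\theta\in H^{-1}(A,A).$$
In particular, $H^\bullet(A,A)$ is a BV-algebra if $H^{-1}(A,A)$ is zero, or central for the bracket. If $A$ is a dg algebra, then $A[m]$ may be replaced by $A_\sigma[m]$ for any semisimple automorphism $\sigma$.
\end{thm}

One would like to remove the remaining hypotheses, and so obtain a BV-structure for every Frobenius algebra and for every non-degenerate $\infty$-inner product. Both statements are false over every field.

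\begin{thm}\label{sharp-thm}
Let $k$ be any field.
\begin{enumerate}
\item\label{sharp-a} Let $P$ be the minimal polynomial of a Nakayama automorphism of some Frobenius algebra. If $P$ is not separable, then there is a local Frobenius algebra whose Nakayama automorphism has minimal polynomial $P$ and whose Gerstenhaber bracket has no generator. There is such an algebra of dimension $10$ with $P=(X-1)^2$.
\item\label{sharp-b} There is a strictly unital $A_\infty$-algebra of dimension $64$, concentrated in degrees $0$ and $-1$, which has a non-degenerate $\infty$-inner product, but whose Hochschild cohomology has no BV-structure. If $\operatorname{char}k\neq2$, then the $\infty$-inner product can be chosen symmetric.
\end{enumerate}
\end{thm}

By part \eqref{sharp-a}, separability is exactly the condition on the minimal polynomial of the Nakayama automorphism that guarantees a BV-structure. In characteristic $p$, the $10$-dimensional example satisfies \eqref{fCY} with $\sigma=\id$ for every multiple $n$ of $p$. So the range of $n$ in theorems \ref{strict-thm} and \ref{infty-thm} is optimal as well.

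Whether semisimplicity is needed was asked in \cite{LZZ}. It is not needed for self-injective Nakayama algebras \cite{BIKLZ}. The latter paper quotes, as a negative answer in general, the statement of Herscovich and Li \cite{HL} that the bracket of the Fomin--Kirillov algebra on three generators has no generator in characteristic different from $2$ and $3$. We do not use this example. That algebra is graded by word length and by the group $S_3$, with its three generators in distinct degrees and its socle in the neutral degree. Its Nakayama automorphism therefore rescales the generators, so that the statement is at odds with \cite{LZZ}.

Part \eqref{sharp-b} shows that the term $[\theta,-]$ in theorem \ref{infty-thm} cannot be avoided, even for $n=1$. It also shows that \cite[Theorem 2]{T}, which derives a BV-structure from any symmetric, non-degenerate $\infty$-inner product $F$, needs a further hypothesis. As in the topological applications of that theorem, we allow $F$ to have non-zero degree; example \ref{small} shows that the operator of \cite{T} can fail to be a generator in degree zero too. A sufficient hypothesis is that of L. Menichi \cite{M}, namely that Connes' operator kills the class of $F$. It holds for strict inner products and for Poincar\'e duality on the cochains of a closed oriented manifold, so these cases are not affected.

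The proofs of theorems \ref{strict-thm} and \ref{infty-thm} are guided by Koszul's description of generators of the Schouten bracket as connections on the canonical bundle \cite{Ko}: a trivialization of a power of this bundle determines a flat connection. We work with the trivial extension $A\oplus A^*$, which is always symmetric, lift a power of $\varphi$ to a Hochschild class $u$ of it, and correct Tradler's operator by the bracket with $u$. The link between \eqref{fCY} and periodicity of the trivial extension is due to Chan, Darp\"o, Iyama and Marczinzik \cite{CDIM}, and the exact sequence that we use is taken from \cite{CMRS}. We do not know whether the BV-structure of theorem \ref{strict-thm} lifts to the chain level.

\section{The associative case}\label{assoc}

This section contains the proofs of theorem \ref{strict-thm} and theorem \ref{sharp-thm}\eqref{sharp-a}. So that the first proof can be used again in section \ref{homotopy}, we let $A$ be any dg algebra whose cohomology is finite dimensional in each degree. We fix a semisimple automorphism $\sigma$ and an isomorphism $\varphi$ as in \eqref{fCY}, with $n\neq0$ in $k$.

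For a dg algebra $\Lambda$, the Hochschild complex $C^\bullet(\Lambda,\Lambda^*)$ is dual to the Hochschild chain complex, and so carries the dual $B$ of Connes' operator, with $B^2=0$. By \cite[section 4]{M}, for all $a,b\in H^\bullet(\Lambda,\Lambda)$ and $z\in H^\bullet(\Lambda,\Lambda^*)$,
\begin{multline}\label{cartan}
[a,b]z=(-1)^{|a|}B(abz)-aB(bz)\\
+(-1)^{(|a|+1)(|b|+1)}bB(az)+(-1)^{|b|}abB(z).
\end{multline}

\begin{defn}[The algebra $\cB$]
Put $D=A^*$, and let $T=A\oplus D$ be the trivial extension, in which $D\cdot D=0$. Extend $\sigma$ to $T$ by $\sigma(\xi)=\xi\circ\sigma^{-1}$ for $\xi\in D$. Let
$$\Lambda=\bigoplus_{j\in\mathbb Z}Tt^j,\qquad tv=\sigma(v)t\quad(v\in T),$$
so that $At=A_\sigma$. Besides its cohomological degree, $\Lambda$ is bigraded by the \emph{weight}, which is $0$ on $At^j$ and $1$ on $Dt^j$, and by the power of $t$. Define $\tau:\Lambda\to k$ by $\tau(\xi)=\xi(1)$ on $Dt^0$, and by zero on the other components. This is a graded trace.

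A cochain has weight $w$ if it raises weights by $w$, and we indicate this by a subscript. Writing a superscript $\sigma$ for invariants, we set
$$\cB_{w,j}=H^\bullet(T,Tt^j)_w^\sigma,\qquad \cB=\bigoplus_{w,j}\cB_{w,j},\qquad E=\cB_{0,0}.$$
The projection $T\to D$ is a derivation, and we denote it and its class by $\eps\in E^1$. Restricting cochains of weight zero to $A$ gives a map $\pi:E\to H^\bullet(A,A)$.
\end{defn}

\begin{lem}\label{BV-lemma}
$\cB$ is a BV-algebra, whose product, bracket and operator $\Delta$ respect the bigrading. The map $\pi$ preserves products and brackets. Moreover, $\Delta\eps=\pm1$, and $[\eps,v]=\pm wv$ for $v\in\cB_{w,j}$.
\end{lem}

\begin{proof}
The bimodule map $\Lambda\to\Lambda^*$, $v\mapsto v\tau$, is a quasi-isomorphism on each bihomogeneous component. Hence $a\mapsto a\tau$ identifies the bihomogeneous parts of $H^\bullet(\Lambda,\Lambda)$ with those of $H^\bullet(\Lambda,\Lambda^*)$. Since $\tau$ is a cochain without arguments, $B\tau=0$. By \eqref{cartan}, the formula $\Delta(a)\tau=B(a\tau)$ therefore defines a BV-structure on the sum of the bihomogeneous parts of $H^\bullet(\Lambda,\Lambda)$.

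Let $L=k[t,t^{-1}]$. Call a cochain on $\Lambda$ relative if it is an $L$-bimodule map on $\Lambda\otimes_L\dots\otimes_L\Lambda$. Relative cochains with values in $\Lambda$ are closed under cup product and insertions. Those with values in $\Lambda^*$ are the multilinear forms that are cyclically balanced over $L$, so they are preserved by $B$. In each bidegree, restriction to $T$ identifies these two subcomplexes with the $\sigma$-invariant cochains on $T$ of a fixed weight, with values in $Tt^j$ and $(Tt^{-j})^*$ respectively.

As $\sigma$ is semisimple on cochains with a fixed number of arguments, taking invariants commutes with cohomology. Thus the cohomology of the bihomogeneous relative cochains is $\cB$. It embeds into $H^\bullet(\Lambda,\Lambda)$, because its restriction to $T$ is injective. For the same reason, $a\mapsto a\tau$ is still a quasi-isomorphism on bihomogeneous relative cochains. So $\cB$ is a subalgebra that is closed under $\Delta$.

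Restriction to $A$ commutes with cup products and insertions of cochains of weight zero, which gives the claim on $\pi$. Finally, $B(\eps\tau)=\pm\tau\circ\eps=\pm\tau$, and $\eps$ is the Euler derivation of the weight grading.
\end{proof}

The main step is the following lemma.

\begin{lem}\label{key-lemma}
Let $J=1$ if $\operatorname{char}k=2$, and $J=2$ otherwise, and put $N=Jn$.
\begin{enumerate}
\item The map $\pi$ is surjective, with kernel $\eps E$.
\item There is an element $u\in\cB_{-N,J}$ of degree $J(n+m)$, such that multiplication by $u^i$ is a bijection $E\to\cB_{-iN,iJ}$ for every $i\geq1$.
\end{enumerate}
\end{lem}

We postpone its proof, and first deduce the theorem.

\begin{proof}[Proof of theorem \ref{strict-thm}]
The element $u$ has even degree unless $\operatorname{char}k=2$, so we may treat it as even. By lemma \ref{key-lemma}, the equations
$$[u,x]=u\rho(x)\quad(x\in E),\qquad \Delta u=u\chi$$
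define a derivation $\rho$ of $E$ of degree $-1$ and an element $\chi\in E^{-1}$. We have $\rho(\eps)=\pm N$, which is non-zero in $k$. Choose $\lambda\in k$ with $\lambda\rho(\eps)=\Delta\eps$, and put
$$\Delta'=\Delta-\lambda\rho:E\to E.$$
Since $\rho$ is a derivation, $\Delta'$ is a generator. From $\Delta'\eps=0$ and $[\eps,E]=0$ we get $\Delta'(\eps x)=-\eps\Delta'x$. Thus $\Delta'$ induces a generator $\nabla$ on $E/\eps E=H^\bullet(A,A)$.

It remains to compute its square. There is an element $u^{[2]}\in\cB_{-2N,2J}$ with
$$[u,u]=2u^{[2]},\qquad [u,[u,x]]=[u^{[2]},x].$$
If $\operatorname{char}k\neq2$, this is the Jacobi identity. If $\operatorname{char}k=2$, take the class of the pre-Lie square $u\circ u$ of a representing cocycle, and use the pre-Lie identities. Write $u^{[2]}=u^2\psi$ with $\psi\in E^{-1}$. The Leibniz rule gives
\begin{align*}
[u,[u,x]]&=2u^2\psi\rho(x)+u^2\rho^2(x),\\
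[u^2\psi,x]&=2u^2\psi\rho(x)+u^2[\psi,x],
\end{align*}
so that $\rho^2=[\psi,-]$. Next, $\Delta^2=0$ implies $\Delta[u,x]=[\Delta u,x]-[u,\Delta x]$. The two sides of this equation are
\begin{align*}
\Delta(u\rho(x))&=u\big(\chi\rho(x)+\Delta\rho(x)+\rho^2(x)\big),\\
[u\chi,x]-u\rho(\Delta x)&=u\big(\chi\rho(x)+[\chi,x]-\rho\Delta(x)\big).
\end{align*}
Hence $\Delta\rho+\rho\Delta=[\chi-\psi,-]$. Altogether,
\begin{equation}\label{curvature}
\nabla^2=[\theta,-],\qquad \theta=\pi\big(\lambda(\psi-\chi)+\lambda^2\psi\big)\in H^{-1}(A,A).
\end{equation}
If $A$ is concentrated in degree zero, then $H^{-1}(A,A)=0$, and so $\nabla^2=0$.
\end{proof}

For lemma \ref{key-lemma} we need to know that $\varphi$ commutes with $D$. We work in the derived category of $A$-bimodules, and write $XY$ for the derived tensor product over $A$. Multiplication in $\Lambda$ identifies both $(At)D$ and $D(At)$ with $Dt$. The first part of the next lemma is the known fact that the Serre functor acts trivially on Hochschild cohomology; compare \cite{P,SA}.

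\begin{lem}\label{commute-lemma}
\leavevmode
\begin{enumerate}
\item For $a\in H^\bullet(A,A)$, we have $a\otimes1_D=1_D\otimes a$ and $\sigma(a)=a$.
\item We have $\varphi\otimes1_D=\pm1_D\otimes\varphi$ as morphisms $D^{n+1}\to Dt[m]$, and $\sigma(\varphi)=\pm\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tr(X)$ be the Hochschild chain complex with coefficients in $X$. There are natural isomorphisms $\rot_{X,Y}:\tr(XY)\to\tr(YX)$. They are compatible with the unit isomorphisms $AX\cong X\cong XA$, and satisfy $\rot_{XY,Z}=\rot_{Y,ZX}\circ\rot_{X,YZ}$; see \cite{PS}. The trace $\tau$ identifies $Dt^j$ with $(At^{-j})^*$. By adjunction, a morphism $h:Z\to Dt^j[i]$ is thus determined by the functional that
\begin{equation}\label{functional}
\tr\big(Z(At^{-j})\big)\xrightarrow{\ h\otimes1\ }\tr(D)[i]\xrightarrow{\ \tau\ }k[i]
\end{equation}
induces on cohomology. By naturality of $\rot_{A,D}$, the morphisms $a\otimes1_D$ and $1_D\otimes a$ induce the same map on $\tr(D)$. So they are equal.

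As $D^n$ is invertible, so is $D$. Choose an inverse $Q$ and isomorphisms $DQ\cong A\cong QD$ that form an adjoint equivalence. The morphism obtained by cancelling all adjacent pairs in a word in $D$ and $Q$ is then independent of the order of cancellation. Write $\alpha:D^nQ^n\to A$ and $\beta:Q^nD^n\to A$ for two such morphisms. For $0\leq i\leq n+1$, the word $W_i=D^{n+1-i}Q^nD^i$ cancels to $D$, and composing with $\tau$ gives a functional $\tau_i$ on $\tr(W_i)$. For $i\leq n$ we have $W_i=DU$ and $W_{i+1}=UD$, with a word $U$ that cancels to $A$. Naturality of the rotation gives $\tau_{i+1}\circ\rot_{D,U}=\tau_i$. Composing these $n+1$ rotations, we find
\begin{equation}\label{rotation}
\tau\circ\tr(1_D\otimes\alpha)=\tau\circ\tr(\beta\otimes1_D)\circ\rot_{D^{n+1},Q^n}.
\end{equation}
By uniqueness of adjoint inverses, we may identify $Q^n$ with $At^{-1}[-m]$ in such a way that $\alpha$ and $\beta$ become $\varphi\otimes1$ and $\pm1\otimes\varphi$, followed by multiplication in $\Lambda$. Since $\tau$ is a trace on $\Lambda$, equation \eqref{rotation} then says that $1_D\otimes\varphi$ and $\pm\varphi\otimes1_D$ have the same functional \eqref{functional}. So they are equal.

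We turn to the action of $\sigma$. If $X$ is one of the bimodules $A$, $At$ or $D^r$, then $t\otimes x\mapsto\sigma(x)\otimes t$ defines an isomorphism $c_X:(At)X\to X(At)$. These isomorphisms are compatible with tensor products, $c_{At}$ is the identity, and for $h:X\to X'[i]$ we have
\begin{equation}\label{conjugation}
c_{X'}\circ(1_{At}\otimes h)=(\sigma(h)\otimes1_{At})\circ c_X.
\end{equation}
The equality $a\otimes1=1\otimes a$ holds on $D$, hence on $D^n$, and hence on $At$. So \eqref{conjugation} gives $\sigma(a)=a$. Applying $c_D\circ(\varphi\otimes1_D)=\pm1_D\otimes\varphi$ a total of $n$ times gives $c_{D^n}\circ(\varphi\otimes1_{D^n})=\pm1_{D^n}\otimes\varphi$. If we compose this with $\sigma(\varphi)\otimes1$ and use \eqref{conjugation}, we obtain $\varphi\otimes\varphi=\pm\sigma(\varphi)\otimes\varphi$. As $\varphi$ is an isomorphism of invertible bimodules, $\sigma(\varphi)=\pm\varphi$.
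\end{proof}

\begin{proof}[Proof of lemma \ref{key-lemma}]
Let $M$ be an $A$-bimodule, viewed as a $T$-bimodule on which $D$ acts by zero. The cochains in $C^\bullet(T,M)$ with exactly $w$ arguments from $D$ form the complex of $A$-bimodule maps from
$$\mathrm{Bar}\otimes_AD[1]\otimes_A\mathrm{Bar}\otimes_A\dots\otimes_AD[1]\otimes_A\mathrm{Bar}$$
to $M$. Here $\mathrm{Bar}$ is the bar resolution of $A$, and there are $w$ factors $D[1]$. This bimodule is a semi-free resolution of $(D[1])^w$. Therefore, for $w\geq0$,
\begin{align*}
H^i(T,At^j)_{-w}&=\Hom\big(D^w,At^j[i-w]\big),\\
H^i(T,Dt^j)_{-w}&=\Hom\big(D^{w+1},Dt^j[i-w-1]\big).
\end{align*}
Cup products are defined by deconcatenation, so they correspond to tensor products of morphisms, with Koszul signs. The class $\eps$ corresponds to $1_D$.

Following \cite{CMRS}, consider the long exact sequence
\begin{equation}\label{LES}
\dots\to H^\bullet(T,Dt^j)_{-w}\to H^\bullet(T,Tt^j)_{-w}\to H^\bullet(T,At^j)_{-w}\xrightarrow{\ \partial\ }\dots
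\end{equation}
If a cocycle $h$ with values in $At^j$ is regarded as a cochain with values in $Tt^j$, then only the two outer terms of its differential contribute to $Dt^j$. Hence
$$\partial h=\pm\big(\eps h-(-1)^{|h|}h\eps\big).$$
The sequence \eqref{LES} remains exact after taking $\sigma$-invariants.

Take $w=j=0$. The third term is $H^\bullet(A,A)$. Since $D$ is invertible, the first term is $\eps H^\bullet(A,A)$. By lemma \ref{commute-lemma}(1), $\sigma$ acts trivially on both, and $\partial=0$. This proves part (1).

Next, $\varphi$ is a class in $H^{n+m}(T,At)_{-n}$. By lemma \ref{commute-lemma}(2), we have $\eps\varphi=\pm\varphi\eps$ and $\sigma(\varphi)=\pm\varphi$. Thus $\varphi^J$ is $\sigma$-invariant and commutes with $\eps$. It has even degree unless $\operatorname{char}k=2$, so $\partial(\varphi^J)=0$. Let $u\in\cB_{-N,J}$ be a lift of $\varphi^J$. Multiplication by $u^i$ maps the sequence \eqref{LES} for $(w,j)=(0,0)$ to the sequence for $(iN,iJ)$. On the first and third terms it is the tensor product with $\varphi^{iJ}$, which is bijective because $\varphi$ is an isomorphism of invertible bimodules. The five lemma now gives part (2).
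\end{proof}

We end this section with the Frobenius algebras for which no generator exists.

\begin{proof}[Proof of theorem \ref{sharp-thm}\eqref{sharp-a}]
Let $g_0$ be an invertible operator on a finite dimensional space $W_0$ that is not semisimple. There is a non-zero operator $Y_0$ which commutes with $g_0$ and has the form $Y_0=[g_0,Z_0]$. Indeed, the existence of $Y_0$ can be checked over an algebraic closure, where we may put $g_0$ in Jordan form, take its nilpotent part for $Y_0$, and take $Z_0=\operatorname{diag}(1,2,\dots)$. On $W=W_0\otimes k^2$ put
$$g=g_0\otimes1,\qquad X=1\otimes E_{12},\qquad Y=Y_0\otimes E_{21},\qquad Z=Z_0\otimes(E_{11}-E_{22}),$$
where the $E_{ij}$ are matrix units. Then $X$ and $Y$ commute with $g$, and
$$[X,Y]=Y_0\otimes(E_{11}-E_{22})=[g,Z]$$
is not a linear combination of $X$ and $Y$.

Let $A=k\oplus W\oplus W^*\oplus k\omega$, where the only non-zero products in the radical are
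$$w\cdot\eta=\eta(gw)\,\omega,\qquad \eta\cdot w=\eta(w)\,\omega\qquad(w\in W,\ \eta\in W^*).$$
The coefficient of $\omega$ is a Frobenius form. Its Nakayama automorphism $\nu$ fixes $1$ and $\omega$, and acts as $g$ on $W$ and as the inverse transpose of $g$ on $W^*$. A Nakayama automorphism fixes the unit and preserves a non-degenerate form. So if $g_0$ is itself a Nakayama automorphism, then $\nu$ and $g_0$ have the same minimal polynomial. If $g_0$ is a unipotent Jordan block of size two, then $\dim A=10$ and $(\nu-1)^2=0\neq\nu-1$. In characteristic $p$ this gives $\nu^p=1$, and hence $(A^*)^{\otimes p}\cong A$.

An operator $U$ on $W$ that commutes with $g$ defines a derivation $\xi_U$ of $A$ by $\xi_U(w)=Uw$, $\xi_U(\eta)=-\eta\circ U$ and $\xi_U(\omega)=0$. We have $[\xi_X,\xi_Y]=\xi_{[X,Y]}$. The only non-zero components of the cup product $\xi_X\xi_Y$ are, up to a common sign,
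$$(w,\eta)\mapsto\eta(gYXw)\,\omega,\qquad(\eta,w)\mapsto\eta(XYw)\,\omega.$$
Define $h:A\to A$ by $h(1)=h(\omega)=0$, $h(w)=-gZw$ and $h(\eta)=\eta\circ(XY+gZ)$. The coboundary of $h$ has these same two components, because
$$-g^2Z+(XY+gZ)g=gXY-g[g,Z]=gYX.$$
Thus $\xi_X\xi_Y=0$ in $H^2(A,A)$. If there were a generator, then \eqref{generator} would give $\xi_{[X,Y]}=z\xi_X+z'\xi_Y$ modulo inner derivations, with central elements $z$ and $z'$. On $\operatorname{rad}A/\operatorname{rad}^2A=W\oplus W^*$, inner derivations act by zero and central elements act by scalars. So $[X,Y]$ would be a linear combination of $X$ and $Y$, which it is not.
\end{proof}

\section{The homotopy associative case}\label{homotopy}

In subsection \ref{inner-products} we prove theorem \ref{infty-thm} and examine the case $n=1$. The algebra of theorem \ref{sharp-thm}\eqref{sharp-b} is defined in subsection \ref{example-section}, and subsection \ref{failure-section} shows that it has no BV-structure.

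\subsection{Infinity-inner products}\label{inner-products}

We use the standard fact that a unital $A_\infty$-algebra over a field is quasi-isomorphic to a dg algebra. Such a quasi-isomorphism identifies the derived categories of bimodules, together with $A$, $A^*$ and the tensor product. It also preserves the cup product, the bracket and Connes' operator.

\begin{proof}[Proof of theorem \ref{infty-thm}]
Replace $A$ by a quasi-isomorphic dg algebra. The generator $\nabla$ and equation \eqref{curvature} were obtained in section \ref{assoc} for all dg algebras that satisfy the hypotheses, with or without the twist $\sigma$.
\end{proof}

\begin{defn}[$\infty$-inner product]
Following \cite{T}, an $\infty$-inner product is an $A_\infty$-bimodule map $F$ from $A$ to $A^*$. We allow any degree. We call $F$ non-degenerate if it is a quasi-isomorphism; it then has a homotopy inverse, and so is non-degenerate in the sense of \cite{T}. The components of $F$ form a closed functional on the complex
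$$\bigoplus_{p,q\geq0}A[1]^{\otimes p}\otimes A\otimes A[1]^{\otimes q}\otimes A,$$
which is a model for $\tr(AA)$. We call $F$ symmetric if it is invariant under the half turn that exchanges the two halves. The signs are the Koszul signs, as in \cite[section 3]{PT}, so that an ordinary symmetric form is symmetric.
\end{defn}

Homotopy classes of $\infty$-inner products are the same as classes $[F]\in H^\bullet(A,A^*)$. For non-degenerate $F$, the operator of \cite{T} is, up to sign, the operator $\Delta_F$ defined by $\Delta_F(a)[F]=B(a[F])$. Put $\theta_F=\Delta_F(1)$. The next lemma is an explicit form of theorem \ref{infty-thm} for $n=1$. The case $\theta_F=0$ is Menichi's theorem, and the existence of a generator is noted in \cite[section 4]{M} and \cite[section 3]{PT}.

\begin{lem}\label{n=1}
For non-degenerate $F$, the operator $\nabla(a)=\Delta_F(a)-\theta_Fa$ is a generator, and $\nabla^2=[\theta_F,-]$. The operator $\Delta_F$ is a generator if and only if $\theta_F=0$.
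\end{lem}

\begin{proof}
Equation \eqref{cartan} with $z=[F]$ says that $\nabla$ is a generator. Expanding $\Delta_F^2=0$ with the help of \eqref{generator} gives $\nabla^2a=[\theta_F,a]-(\nabla\theta_F+\theta_F^2)a$. Every generator kills $1$. So $\nabla\theta_F+\theta_F^2=0$, and the last claim follows too.
\end{proof}

When $2$ is invertible, symmetry puts no restriction on $\theta_F$.

\begin{lem}\label{symmetrize}
If $\operatorname{char}k\neq2$, then every $\infty$-inner product is homotopic to a symmetric one.
\end{lem}

\begin{proof}
The half turn is a chain involution that represents $\rot_{A,A}$. The rotation is compatible with the unit isomorphisms, and the two unit isomorphisms $AA\cong A$ agree. Hence it induces the identity on the cohomology of $\tr(AA)$. The average of $F$ and its half turn is therefore symmetric and homotopic to $F$.
\end{proof}

\begin{expl}\label{small}
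Let $\operatorname{char}k\neq2$, and let $A$ be the exterior algebra on generators $v$ and $w$ of degrees $1$ and $-1$. The coefficient of $vw$ defines a strict inner product $F_0$ of degree zero, so $\Delta_{F_0}$ is a generator. For the derivation $e=v\,\partial/\partial v$ we have $\Delta_{F_0}e=\pm1$, $\Delta_{F_0}w=0$ and $[w,e]=0$. The unit $z=1+we\in H^0(A,A)$ thus has $\Delta_{F_0}z=\pm w$. By lemma \ref{symmetrize}, there is a symmetric, non-degenerate $F$ of degree zero with $[F]=z[F_0]$. Then $\theta_F=\pm wz^{-1}=\pm w\neq0$, so $\Delta_F$ is not a generator.
\end{expl}

In this example a BV-structure exists, and only the choice of $F$ is at fault. To exclude all generators we need a more rigid algebra.

\subsection{Definition of the example}\label{example-section}

We start from a finite dimensional commutative algebra containing a non-constant element with zero differential. That such elements arise from polynomials which are not quasi-homogeneous is classical; compare \cite{R}. We then deform a shifted trivial extension of this algebra by a Hochschild cocycle, a construction studied in \cite{HLW}.

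Let $S=k[x,y]$, $\fm=(x,y)$ and $\Omega=S\,dx\oplus S\,dy$. We also write $x_1=x$ and $x_2=y$. Put
\begin{gather*}
M_1=x^8y,\qquad M_2=x^5y^3,\qquad M_3=xy^6,\qquad f=M_1+M_2+M_3,\\
(c_1,c_2,c_3)=(-27,\,47,\,-19).
\end{gather*}
If $M_j=x^{p_j}y^{q_j}$, then
\begin{equation}\label{sums}
\sum_j c_j=1,\qquad\sum_j p_jc_j=\sum_j q_jc_j=0.
\end{equation}
The matrix with rows $(1,1,1)$, $(p_j)$ and $(q_j)$ has determinant $-1$. So in every characteristic $f$, $xf_x$ and $yf_y$ form a basis of the span of the $M_j$, where $f_x$ and $f_y$ are the partial derivatives. By \eqref{sums},
\begin{equation}\label{Mj}
M_j-c_jf\in k\,xf_x+k\,yf_y.
\end{equation}

Let $\fn\subset S$ be the ideal spanned by the monomials that divide none of the $M_j$. It has codimension $36$, and it contains $xM_j$, $yM_j$, $xM_j/y$ and $yM_j/x$. Set
$$I=(f_x,f_y)+\fn,\qquad R=S/I.$$
Then $I\subset\fm^2$, and $f_x,f_y,xf_x,yf_y$ form a basis of $I/\fn$. Hence $\dim R=32$.

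Define a linear functional $\mu:\Omega\to k$ by
$$\mu(x^8dy)=-27,\quad\mu(x^4y^3dx)=10,\quad\mu(x^5y^2dy)=-1,\quad\mu(y^6dx)=-19,$$
and by zero on all other monomial forms. Then $\mu(dM_j)=c_j$, and $\mu(dM)=0$ for every other monomial $M$. Moreover, $\fm I$ lies in the ideal spanned by $\fn$ and the $M_j$. Together with \eqref{sums}, this gives
\begin{equation}\label{mu}
\mu(dI)=0,\qquad\mu(M_j\Omega)=0,\qquad\mu(\fm I\Omega)=0.
\end{equation}
In particular, $\mu(a\,db)=-\mu(b\,da)$ for $a\in S$ and $b\in I$.

\begin{defn}[The algebra $A$]
For $a\in S$, let $\bar a=a-a(0)$, and let $\ell(a)=\ell_1(a)x+\ell_2(a)y$ be the linear part of $a$. By \eqref{mu}, the formulas
$$\kappa_i(b,c)=\mu(\bar b\,\bar c\,dx_i),\qquad\zeta(a,b,c)=\sum_{i=1}^2\ell_i(a)\,\kappa_i(b,c)$$
define multilinear forms on $R$. Let $\omega\in R^*$ be the functional $a\mapsto a(0)$. We define $A=R\oplus R^*$, with $R$ in degree $0$ and $R^*$ in degree $-1$. The product $m_2$ is that of the trivial extension. We put
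$$m_3(a,b,c)=\zeta(a,b,c)\,\omega\qquad(a,b,c\in R),$$
and let $m_3$ vanish if an argument lies in $R^*$. All other $m_r$ are zero.
\end{defn}

\begin{lem}\label{example-lemma}
$A$ is a strictly unital $A_\infty$-algebra with a non-degenerate $\infty$-inner product.
\end{lem}

\begin{proof}
The $\ell_i$ are Hochschild $1$-cocycles with values in $k=S/\fm$. The $\kappa_i$ are $2$-cocycles, because on $S$ the coboundary of $b\mapsto\mu(b\,dx_i)$ is $-\kappa_i$. So $\zeta$ is a normalized $3$-cocycle. This gives the $A_\infty$-relation with four inputs. The one with five inputs holds because $m_3$ vanishes on its own values.

Next, consider
$$\beta(a,b)=\mu(a\,db)+\mu\big(b\,d\ell(a)-a\,d\ell(b)\big).$$
By \eqref{mu}, this vanishes if $a\in I$ or $b\in I$, so $\beta$ is a bilinear form on $R$. We claim that
\begin{equation}\label{beta}
\beta(ab,c)-\beta(a,bc)+\beta(ca,b)=-\zeta(a,b,c)-\zeta(b,c,a)-\zeta(c,a,b).
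\end{equation}
By the Leibniz rule, the summand $\mu(a\,db)$ contributes zero to the left side. For the other summand, both sides vanish if one of $a,b,c$ is $1$. If $a,b,c\in\fm$, then \eqref{beta} follows from $\ell(\fm^2)=0$.

The Hochschild chains of $A$ of homological degree one are $R^*\oplus(R\otimes R)$. In degree two, the differential vanishes on $R^*\otimes R$ and $R\otimes R^*$, as $R$ is commutative. It sends $a\otimes b\otimes c\in R^{\otimes3}$ to its usual boundary plus or minus the cyclic sum of $m_3(a,b,c)$. By \eqref{beta}, the functional given by $w\mapsto w(1)$ on $R^*$ and by $\pm\beta$ on $R\otimes R$ is therefore closed, for the appropriate sign. It defines a class in $H^\bullet(A,A^*)$. The linear part of a corresponding $\infty$-inner product is the evaluation pairing between $R$ and $R^*$, see \cite[section 3]{M}, and this pairing is non-degenerate.
\end{proof}

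\subsection{Failure of the BV-relations}\label{failure-section}

Write $H^i=H^i(A,A)$, let $\Omega_R$ be the module of K\"ahler differentials of $R$, and put $K=\Der(R,R^*)=(\Omega_R)^*$. For $h\in\fm^2$, the formula $\mu_h(b)(c)=\mu(hc\,db)$ defines an element $\mu_h\in K$, by \eqref{mu}. We need only the following part of the Gerstenhaber structure.

\begin{lem}\label{low-degrees}
We have $H^i=0$ for $i\leq-2$, and $H^{-1}=R^*$. There are a ring homomorphism $r:H^0\to R$ with kernel $K$, classes $X_1,X_2\in H^0$ with $r(X_i)=x_i$, and a linear map $\fm\to H^1$, $a\mapsto e_a$, such that the following hold for all $w\in R^*$, $a\in\fm$ and $c\in R$.
\begin{enumerate}
\item $H^0$ acts on $R^*$ and on $K$ through $r$. Moreover, $X_ie_a=e_{x_ia}$ and $we_a=0$.
\item With signs that depend only on conventions,
$$[w,e_a]=\pm aw,\qquad[X_i,e_{x_j}]=\pm\mu_{x_ix_j},\qquad[X_i,X_j](c)=\pm\mu\big(c\,d(x_ix_j)\big).$$
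\end{enumerate}
\end{lem}

Assuming this lemma for the moment, we finish the proof of the theorem.

\begin{proof}[Proof of theorem \ref{sharp-thm}\eqref{sharp-b}]
By lemmas \ref{symmetrize} and \ref{example-lemma}, it suffices to show that $\nabla^2e_f\neq0$ for every generator $\nabla$. For $h\in S$ we write $h(X)=h(X_1,X_2)\in H^0$.

\emph{Step 1: the value of $\nabla e_f$.} For $w\in R^*$ we have $\nabla w=0$ and $we_a=0$. So \eqref{generator} gives $w\nabla e_a=\pm aw$. As $R^*$ is a faithful module, there are a sign $s$ and elements $\gamma_i\in K$ with
$$\nabla e_{x_i}=s(X_i+\gamma_i).$$
Let $h$ be a monomial of degree $d\geq1$. We apply \eqref{generator} to $e_{hx_i}=h(X)e_{x_i}$. Since $\nabla(h(X))\in R^*$ annihilates $e_{x_i}$, the Leibniz rule for the bracket gives
\begin{equation}\label{nabla-e}
\nabla e_{hx_i}=s\big((hx_i)(X)+h\gamma_i\big)\pm d\cdot\mu_{hx_i},
\end{equation}
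with a sign independent of $h$ and $i$. The two ways of factoring $xy$ show that $y\gamma_1=x\gamma_2$. Hence there is an $S$-linear map $\gamma:\fm\to K$ with $\gamma(x_i)=\gamma_i$. By \eqref{mu} we have $\mu_{M_j}=0$, so \eqref{nabla-e} yields
$$\nabla e_f=s\big(f(X)+\gamma(f)\big).$$

\emph{Step 2: $\gamma(f)=0$.} The map $\gamma$ is the same as a functional on $\fm\otimes_S\Omega_R$. So it is enough to show that $f\otimes dx$ and $f\otimes dy$ vanish in this module. Put $u_j=M_j\otimes dx$ and $v_j=(xM_j/y)\otimes dy$. By \eqref{Mj} we have $u_j=c_j\,f\otimes dx$, and also $dM_j=c_j\,df=0$ in $\Omega_R$. Moreover, $xM_j/y\in I$. Thus
\begin{align*}
0&=x\otimes dM_j=p_ju_j+q_jv_j,\\
0&=y\otimes d(xM_j/y)=(p_j+1)u_j+(q_j-1)v_j.
\end{align*}
It follows that $u_j=v_j$, and that $(p_j+q_j)c_j\,f\otimes dx=0$. The three integers $(p_j+q_j)c_j$ are $-243$, $376$ and $-133$, which are coprime. So $f\otimes dx=0$. The same argument with $yM_j/x\in I$ gives $f\otimes dy=0$.

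\emph{Step 3: the value of $\nabla(f(X))$.} Let $M=x_{i_1}\cdots x_{i_d}$ be a monomial. Iterating \eqref{generator} gives the following equation in $R^*$:
$$\nabla(M(X))=\frac{\partial M}{\partial x}\nabla X_1+\frac{\partial M}{\partial y}\nabla X_2+\sum_{a<b}\frac{M}{x_{i_a}x_{i_b}}\,[X_{i_a},X_{i_b}].$$
Each factor of $M$ occurs in $d-1$ pairs. So by lemma \ref{low-degrees}(2), the value of the last sum at $1\in R$ is $\pm(d-1)\mu(dM)$, with a sign independent of $M$. When we add these equations for $M_1$, $M_2$ and $M_3$, the terms with $\nabla X_i$ disappear, because $f_x=f_y=0$ in $R$. With \eqref{sums}, we obtain
$$(\nabla^2e_f)(1)=\pm\sum_j(p_j+q_j-1)c_j=\mp1\neq0.$$
\end{proof}

\begin{proof}[Proof of lemma \ref{low-degrees}]
A cochain with $p$ arguments from $R$ and $q$ arguments from $R^*$ has degree $p+2q$ if its values lie in $R$, and degree $p+2q-1$ if they lie in $R^*$. So there are no cochains below degree $-1$. The cochains of degree $-1$ are the elements of $R^*$, and these are all closed. A cochain of degree $0$ is a pair $(a,g)$ with $a\in R$ and $g:R\to R^*$. It is closed if and only if, for all $b,c\in R$,
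\begin{equation}\label{closed}
b\,g(c)-g(bc)+g(b)\,c=\pm\big(\zeta(a,b,c)-\zeta(b,a,c)+\zeta(b,c,a)\big)\omega.
\end{equation}
As the $\kappa_i$ are symmetric, the right side equals $\pm\zeta(a,b,c)\omega$. Put $r(a,g)=a$. Its kernel is $K$, and it is multiplicative because $m_3$ has values in $R^*$.

Define
$$g_i(b)(c)=\mu(x_ic\,db)+c(0)\,\mu(b\,dx_i).$$
By \eqref{mu}, this vanishes if $b\in I$ or $c\in I$, so $g_i$ is a map $R\to R^*$. On $S$, the first summand is a derivation, and the coboundary of the second is $-\kappa_i\,\omega$. Since $\zeta(x_i,b,c)=\kappa_i(b,c)$, the pair $X_i=(x_i,\pm g_i)$ satisfies \eqref{closed}, for a sign independent of $i$.

For $a\in\fm$, let $e_a$ be the cochain with one argument that is zero on $R$ and is multiplication by $a$ on $R^*$. It is a derivation of $m_2$. It commutes with $m_3$, because $a\omega=0$ and $m_3$ vanishes on $R^*$. So it is a cocycle.

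If one factor of a cup product has values in $R^*$, then $m_3$ does not contribute to the product. Together with $R^*\cdot R^*=0$, this gives (1). Inserting the cochains into one another gives
$$[w,e_a]=\pm aw,\qquad[X_i,e_{x_j}]=\pm x_jg_i,\qquad[X_i,X_j]=\pm\big(g_i(x_j)+g_j(x_i)\big).$$
Finally, $x_jg_i=\mu_{x_ix_j}$ and $g_i(x_j)(c)=\mu(cx_i\,dx_j)$. This gives (2).
\end{proof}

\begin{thebibliography}{BIKLZ}

\bibitem[BIKLZ]{BIKLZ} X. Bian, T. Itagaki, W. Kou, W. Lyu, G. Zhou, \emph{The Hochschild cohomology ring of a self-injective Nakayama algebra is a Batalin--Vilkovisky algebra}, arXiv:2603.04834.

\bibitem[BR]{BR} C. Brav, N. Rozenblyum, \emph{The cyclic Deligne conjecture and Calabi--Yau structures}, arXiv:2305.10323.

\bibitem[CDIM]{CDIM} A. Chan, E. Darp\"o, O. Iyama, R. Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi--Yau algebras}, arXiv:2012.11927.

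\bibitem[CMRS]{CMRS} C. Cibils, E. Marcos, M. J. Redondo, A. Solotar, \emph{Cohomology of split algebras and of trivial extensions}, Glasg. Math. J. 45 (2003).

\bibitem[G]{G} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. (2) 78 (1963), 267--288.

\bibitem[Gi]{Gi} V. Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[HLW]{HLW} Y. Han, X. Liu, K. Wang, \emph{Exact Hochschild extensions and deformed Calabi--Yau completions}, arXiv:1909.02200.

\bibitem[HL]{HL} E. Herscovich, Z. Li, \emph{Gerstenhaber structure on Hochschild cohomology of the Fomin--Kirillov algebra on 3 generators}, Doc. Math. 27 (2022).

\bibitem[Ko]{Ko} J.-L. Koszul, \emph{Crochet de Schouten--Nijenhuis et cohomologie}, Ast\'erisque, hors s\'erie (1985), 257--271.

\bibitem[KK]{KK} N. Kowalzig, U. Kr\"ahmer, \emph{Batalin--Vilkovisky structures on Ext and Tor}, J. Reine Angew. Math. 697 (2014); arXiv:1203.4984.

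\bibitem[LZZ]{LZZ} T. Lambre, G. Zhou, A. Zimmermann, \emph{The Hochschild cohomology ring of a Frobenius algebra with semisimple Nakayama automorphism is a Batalin--Vilkovisky algebra}, J. Algebra 446 (2016); arXiv:1405.5325.

\bibitem[M]{M} L. Menichi, \emph{Batalin--Vilkovisky algebra structures on Hochschild cohomology}, Bull. Soc. Math. France 137 (2009); arXiv:0711.1946.

\bibitem[P]{P} A. Perry, \emph{Hochschild cohomology and group actions}, arXiv:1807.09268.

\bibitem[PT]{PT} K. Poirier, T. Tradler, \emph{A note on the string topology BV-algebra for $S^2$ with $\mathbb Z_2$ coefficients}, arXiv:2301.05381.

\bibitem[PS]{PS} K. Ponto, M. Shulman, \emph{Shadows and traces in bicategories}, J. Homotopy Relat. Struct. 8 (2013).

\bibitem[R]{R} H.-J. Reiffen, \emph{Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen}, Math. Z. 101 (1967).

\bibitem[SA]{SA} M. Su\'arez-\'Alvarez, \emph{The action of the Nakayama automorphism of a Frobenius algebra on Hochschild cohomology}, arXiv:2502.04546.

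\bibitem[T]{T} T. Tradler, \emph{The Batalin--Vilkovisky algebra on Hochschild cohomology induced by infinity inner products}, Ann. Inst. Fourier 58 (2008), 2351--2379.

\bibitem[V]{V} Y. Volkov, \emph{BV-differential on Hochschild cohomology of Frobenius algebras}, J. Pure Appl. Algebra 220 (2016); arXiv:1405.5155.

\bibitem[W]{W} B. C. Ward, \emph{Maurer--Cartan elements and cyclic operads}, J. Noncommut. Geom. 10 (2016); arXiv:1409.5709.

\end{thebibliography}

\end{document}
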